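\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Cusps of an annulus]{Counting the cusps of an annulus in $\C^2$ on a triple cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 14H50, secondary: 14R05, 14J17}
\keywords{annulus, cusp, cyclic cover, BMY inequality}

\begin{abstract}
We give a short proof of the theorem of Borodzik and \.Zo\l\k{a}dek that an
affine plane curve homeomorphic to $\C^*$ has at most three singular points.
Three cusps yield an explicit logarithmic tricanonical form on the triple
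cover branched along the curve, and the BMY inequality on this cover excludes
a fourth.
\end{abstract}

\maketitle

\section{Introduction}

The topology of an irreducible algebraic curve in $\C^2$ strongly restricts
its singularities. Curves homeomorphic to $\C$ are completely understood. In
suitable polynomial coordinates the smooth ones are lines, by Abhyankar--Moh
and Suzuki \cite{AM,Su}, and the singular ones are given by $x^p=y^q$, by Lin
and Zaidenberg \cite{LZ1}. So such a curve has at most one singular point.
Lin and Zaidenberg \cite{LZ2} conjectured that in general the number of
singular points is at most $2b_1+1$, where $b_1$ is the first Betti number of
the curve.

The next case is that of \emph{annuli}, the closed algebraic curves
homeomorphic to $\C^*$. Smooth annuli are studied in \cite{CKR,KPR}. Borodzik
and \.Zo\l\k{a}dek \cite{BZ1} classified all annuli subject to a conjectural
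regularity condition, and in \cite{BZ2} they established the following bound
unconditionally.

\begin{theorem}
If a closed algebraic curve $C\subset\C^2$ is homeomorphic to $\C^*$, then the
number of its singular points does not exceed three.
\end{theorem}

The only earlier proof known to us is the one in \cite{BZ2}. It combines a
bound for Milnor numbers with a bound for codimensions of singularities,
derived from the Bogomolov--Miyaoka--Yau (BMY) inequality. It then goes through
ten cases, according to the orders of the poles of a parametrization and the
place where the double points are concentrated.

The proof below has no cases and needs no information about the two branches
at infinity. Let $f=0$ be the equation of $C$ and let $N$ be the number of
singular points. The smooth part of the surface $z^3=f(x,y)$ has Euler
characteristic $3-N$. If its logarithmic Kodaira dimension is non-negative,
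the BMY inequality gives $3-N+N/8\geq0$, so $N\leq3$. The main point is to
verify this hypothesis. We do so by writing down a tricanonical form, whose
coefficient is the Jacobian of two adjoint polynomials of $C$. The BMY
inequality is the only deep result used.

Two ideas are borrowed. Applying Miyaoka's inequality \cite{My} to a cover
branched along a plane curve goes back to Hirzebruch and Ivinskis (see
\cite{Hi}); the closely related use of fractional boundary coefficients appears
in work of Langer \cite{La} and Palka \cite{Pa2}. Attaching an adjoint curve to
each cusp and multiplying the resulting forms is essentially Wakabayashi's
method \cite{Wa} for the complement of a cuspidal curve. What we add is the
Jacobian factor, which raises the weight of the form without raising its pole
along $C$, and so makes it regular on the triple cover.

\section{Invariants of the cusps and of the cover}

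\subsection{Local invariants of a cusp}

A \emph{cusp} is a singular point of a plane curve with only one branch. A
\emph{quotient singularity} is a surface germ $q$ isomorphic to $(\C^2/G_q,0)$,
where $G_q\subset GL_2(\C)$ is finite and acts freely outside the origin. We
need two standard local facts.

\begin{lemma}\label{lem:last}
Just before the last blow-up of the minimal normal crossing resolution of a
cusp, the strict transform of the curve is smooth. It passes through the common
point of two exceptional curves and is transverse to both.
\end{lemma}

\begin{proof}
After the last blow-up the only branch crosses the new exceptional curve
transversally and meets no other. Before it, the branch was therefore smooth
and transverse to each exceptional curve through the centre. If there had been
fewer than two such curves, the blow-up would have been unnecessary.
\end{proof}

\begin{lemma}\label{lem:eight}
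Let $f(x,y)=0$ have a cusp at the origin. If the germ $q=\{z^3=f(x,y)\}$ is a
quotient singularity, then $|G_q|\geq8$.
\end{lemma}

\begin{proof}
A hypersurface quotient singularity is a rational double point (see \cite{Du}).
A cusp has a single tangent line, so the quadratic part of $z^3-f$ has rank at
most one. This excludes the types $\mathbf A_n$, given by $uv=w^{n+1}$. For the
remaining types $\mathbf D_n$ ($n\geq4$), $\mathbf E_6$, $\mathbf E_7$,
$\mathbf E_8$ the group has order $4n-8$, $24$, $48$, $120$ respectively.
\end{proof}

\subsection{Invariants of the triple cover}

Let $C$ be an annulus. As $C$ is a topological surface, it has one branch at
each point. Hence its normalization is homeomorphic to $\C^*$, and so isomorphic
to $\C^*$. We write $\nu\colon\C^*\to\C^2$ for the resulting parametrization,
$t$ for the parameter, and $f$ for an irreducible equation of $C$. The singular
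points $p_i=\nu(t_i)$, $i=1,\dots,N$, are cusps, and $\nu'(t_i)=0$. Put
\[
Y=\{z^3=f(x,y)\}\subset\C^3,\qquad Y_0=Y\setminus\Sing Y .
\]
The topological Euler characteristic is denoted by $\chi$.

\begin{lemma}\label{lem:chi}
The surface $Y$ is normal, its singular points are the $N$ points $(p_i,0)$, and
$\chi(Y_0)=3-N$.
\end{lemma}

\begin{proof}
The singular locus is given by $z=f=f_x=f_y=0$, and a surface in $\C^3$ with
isolated singularities is normal. The part of $Y_0$ where $z\neq0$ is an
unramified triple cover of $\C^2\setminus C$, so it has $\chi=3(1-0)$. The rest
is a copy of $C\setminus\Sing C$, which has $\chi=-N$.
\end{proof}

A \emph{smooth pair} $(W,B)$ consists of a smooth projective surface and a
reduced simple normal crossing divisor. The logarithmic Kodaira dimension
satisfies $\bar\kappa(W\setminus B)\geq0$ if and only if some positive multiple
of $K_W+B$ has a non-zero section. This condition depends only on
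$W\setminus B$.

Every smooth pair has an \emph{almost minimal model}, which is a smooth pair
$(W_m,B_m)$ with a birational morphism $\alpha\colon W\to W_m$ such that
$B_m=\alpha_*B$ \cite[2.3.11]{Mi}. We quote two of its properties.

\begin{itemize}
\item[(a)] (The BMY inequality.) If $\bar\kappa(W\setminus B)\geq0$, then
\[
\chi(W_m\setminus B_m)+\sum_Q\frac1{|G_Q|}\ \geq\ \frac13P^2\ \geq\ 0 .
\]
Here $P$ is the nef part of $K_{W_m}+B_m$, and $Q$ runs over the connected
components of $B_m$ that contract to quotient singularities, with groups $G_Q$.
This is due to Kobayashi--Nakamura--Sakai \cite{KNS} and Langer \cite{La}. For
this formulation see \cite[Lemma 2.3(v), Corollary 2.5(ii)]{Pa1} or
\cite[Lemma 2.3]{KPR}.

\item[(b)] If $W\setminus B$ is the smooth locus of a normal affine surface, then
$\chi(W_m\setminus B_m)\leq\chi(W\setminus B)$ \cite[Lemma 2.8]{Pa1}. (Each step
of the minimalization leaves the open part unchanged or removes from it a curve
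with $\chi=0$ or $1$.)
\end{itemize}

They have the following well-known consequence, whose deduction we include.

\begin{proposition}\label{prop:bmy}
Let $X$ be a normal affine surface with smooth locus $X_0$. If
$\bar\kappa(X_0)\geq0$, then
\[
\chi(X_0)+\sum_q\frac1{|G_q|}\geq0,
\]
where $q$ runs over the quotient singularities of $X$.
\end{proposition}

\begin{proof}
Resolving a projective closure of $X$, we get a smooth pair $(W,B)$ with
$W\setminus B=X_0$. The connected components of $B$ are the fibres $B_q$ over
the singular points $q\in X$ and the divisor $B_\infty$ at infinity. The last one
supports the pull-back of a hyperplane, so it is not negative definite.

Let $Q$ be as in (a). The curve $\alpha^{-1}(Q)$ is connected and negative
definite, and it contains every connected component of $B$ that it meets. Hence
it misses $B_\infty$. Since $X$ is affine, $\alpha^{-1}(Q)$ is then mapped to a
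single point $q\in X$, and so it equals $B_q$. Thus the contraction of $Q$ is
the germ $(X,q)$, and different $Q$ give different $q$. Now apply (a) and (b).
\end{proof}

\subsection{Scheme of the proof}

We may assume that $N\geq3$. Our aim is to show that $\bar\kappa(Y_0)\geq0$, so
that Proposition~\ref{prop:bmy} applies to $Y$. The cusps $p_1$ and $p_2$
provide two polynomials (Section 3.1). The cusp $p_3$ forces their Jacobian to
be non-zero (Section 3.2). The Jacobian gives a logarithmic tricanonical form
on $Y_0$ (Section 3.3), and the count is made in Section 3.4.

\section{Proof of Main Theorem}

\subsection{Two adjoint polynomials}

Let $V\to\PP^2$ be the minimal normal crossing resolution of the union of
$\overline C$ and the line at infinity. Let $D$ be the reduced total transform
of this union, so that $V\setminus D=\C^2\setminus C$. For $i=1,2$ let $E_i$ be
the last exceptional curve over $p_i$, and let $V\to S$ be the contraction of
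$E_1$ and $E_2$.

By Lemma~\ref{lem:last}, the strict transform $C'\subset S$ of $\overline C$ is
smooth, so it is a projective line with coordinate $t$. Moreover, two
exceptional curves $A_i$, $B_i$ over $p_i$ cross $C'$ transversally at the point
$t_i$. The strict transforms of these curves in $V$ are denoted by the same
letters.

\begin{lemma}\label{lem:adj}
There are polynomials $h_1,h_2\in\C[x,y]$, not vanishing identically on $C$,
such that
\begin{equation}\label{eq:ratio}
\frac{h_1}{h_2}\bigl(\nu(t)\bigr)=\left(\frac{t-t_2}{t-t_1}\right)^2
\end{equation}
and such that the polar divisor of the form $\omega_i=h_i\,dx\wedge dy/f$ on $V$
is at most $C'+A_i+B_i+2E_i$.
\end{lemma}

\begin{proof}
Put $Z=A_i+B_i$ on $S$. It cuts out the divisor $2t_i$ on $C'$, so the
Poincar\'e residue gives an exact sequence
\[
0\to\cO_S(K_S+Z)\to\cO_S(K_S+Z+C')\to\Omega^1_{C'}(2t_i)\to0 .
\]
Since $Z$ is reduced and connected and $H^1(\cO_S)=0$, we have
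$H^1(\cO_S(-Z))=0$. By Serre duality $H^1(\cO_S(K_S+Z))=0$. Hence there is a
$2$-form $\omega_i$ on $S$ with polar divisor at most $C'+A_i+B_i$ and with
residue $dt/(t-t_i)^2$ along $C'$.

The function $h_i=f\omega_i/(dx\wedge dy)$ is regular on $\C^2\setminus\Sing C$,
so it is a polynomial. The residue of $\omega_i$ is $h_i|_C$ times that of
$dx\wedge dy/f$. This gives $h_i|_C\neq0$ and \eqref{eq:ratio}.

Finally, if the polar divisor of a $2$-form has multiplicity at most $k$ at a
point, then after blowing up this point the form has a pole of order at most
$k-1$ along the exceptional curve. For $\omega_i$ we can take $k=3$ at $t_i$ and
$k=1$ at the other centre of $V\to S$.
\end{proof}

\subsection{Their Jacobian}

Define the polynomial $J$ by $dh_1\wedge dh_2=J\,dx\wedge dy$.

\begin{lemma}\label{lem:jac}
The polynomial $J$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise the non-constant map $(h_1,h_2)\colon\C^2\to\C^2$ dominates an
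irreducible curve. As $\C^2$ is normal, the map factors through the
normalization of this curve. A rational function on a smooth curve is a morphism
to $\PP^1$, so $h_1/h_2$ extends to a morphism $g\colon\C^2\to\PP^1$. Since
$\nu'(t_3)=0$, the chain rule shows that $t_3$ is a critical point of
$g\circ\nu$. But by \eqref{eq:ratio} the map $g\circ\nu$ is the square of a
M\"obius transformation, and its only critical points are $t_1$ and $t_2$.
\end{proof}

\subsection{A tricanonical form}

We shall use the following observation twice.

\begin{itemize}
\item[$(*)$] If $u,v$ are non-zero rational functions on a smooth surface, then
$\frac{du}u\wedge\frac{dv}v$ has at most a simple pole along every prime divisor.
\end{itemize}

Indeed, near a general point of the divisor, with local equation $w=0$, each
factor is the sum of an integer multiple of $dw/w$ and a regular form.

\begin{proposition}\label{prop:kappa}
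We have $\bar\kappa(Y_0)\geq0$.
\end{proposition}

\begin{proof}
Consider the tricanonical form
\begin{equation}\label{eq:theta}
\theta=\left(\frac{dh_1}{h_1}\wedge\frac{dh_2}{h_2}\right)
\otimes\omega_1\otimes\omega_2
=\frac{J}{f^2}\,(dx\wedge dy)^{\otimes3}.
\end{equation}
It is non-zero by Lemma~\ref{lem:jac}, and the second expression shows that it
is regular on $V\setminus D$. By Lemma~\ref{lem:adj}, the polar divisor of
$\omega_1\otimes\omega_2$ is at most
\[
2C'+(A_1+B_1+2E_1)+(A_2+B_2+2E_2)\leq2D .
\]
Together with $(*)$, the first expression now shows that $\theta$ is a section
of $3(K_V+D)$. So near each point of $V$ it is a regular function times
$(\frac{du}u\wedge\frac{dv}v)^{\otimes3}$, for local coordinates $u,v$ such that
$D\subset\{uv=0\}$.

Choose a smooth pair $(W,B)$ with $W\setminus B=Y_0$ such that the projection
$(x,y,z)\mapsto(x,y)$ extends to a morphism $\varphi\colon W\to V$. By $(*)$, the
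non-zero form $\varphi^*\theta$ has a pole of order at most $3$ along each
component of $B$. On $Y_0$ we have $f^2=z^6$, and so
\[
\varphi^*\theta=J\left(\frac{dx\wedge dy}{z^2}\right)^{\otimes3}.
\]
The relation $3z^2dz=f_x\,dx+f_y\,dy$ gives
\[
\frac{dx\wedge dy}{z^2}=\frac{3\,dz\wedge dy}{f_x}=\frac{3\,dx\wedge dz}{f_y},
\]
and at each point of $Y_0$ one of the three denominators is non-zero. Hence
$\varphi^*\theta$ is regular on $Y_0$, and it is a non-zero section of
$3(K_W+B)$.
\end{proof}

\subsection{The count}

By Proposition~\ref{prop:kappa} we may apply Proposition~\ref{prop:bmy} to $Y$.
With Lemmas~\ref{lem:eight} and~\ref{lem:chi} it gives
\[
0\leq\chi(Y_0)+\sum_q\frac1{|G_q|}\leq3-N+\frac N8 .
\]
Therefore $N\leq24/7<4$, which proves Main Theorem. \qed

\begin{remark}
The bound is attained by the classical deltoid $x=2t+t^{-2}$, $y=t^2+2t^{-1}$.
This parametrization is proper, and it is injective because $t$ is the only
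multiple root of $T^3-xT^2+yT-1=(T-t)^2(T-t^{-2})$. Its derivative vanishes
exactly at the three cube roots of unity.
\end{remark}

\begin{remark}
Sections 3.1--3.3 use only that $C$ is rational and has three cusps, so the
argument covers all irreducible curves with $b_1=1$. If such a curve is not an
annulus, it is obtained topologically from $\C$ by gluing two points. Then
again $\chi(C)=0$, and all singular points but one are cusps. The exceptional
point contributes at most $\frac12$ to the sum in Proposition~\ref{prop:bmy}. So
$N\geq4$ would give $0\leq3-N+\frac{N-1}8+\frac12$, that is $N\leq27/7$, a
contradiction.
\end{remark}

\end{document}
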